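\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ud}{\dot U}
\newcommand{\qt}{\tilde q}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Quantum Supersymmetric Pairs and Twisted Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the center of the quasi-split quantum symmetric pair coideal subalgebras which S.~Kolb and M.~Yakimov attached to Drinfeld doubles of Nichols algebras of diagonal type. As a vector space it is isomorphic to the space of twisted traces on finite dimensional modules. Under a condition which holds for the quantum supersymmetric pairs of type $AIII$ at generic parameter, it has a basis indexed by the simple modules which are invariant under the twist.

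We also extend the Joseph-Letzter description of the locally finite part to these doubles, and in particular to quantum supergroups. For connected diagrams with infinite root system it follows that the center of a quantum symmetric pair, quasi-split or not, is spanned by group-like elements.
\end{abstract}

\section{Introduction}
Let $\mathfrak g$ be a complex semisimple Lie algebra. A.~Joseph and G.~Letzter showed that the locally finite part of $U_q(\mathfrak g)$ under the adjoint action is a direct sum of modules generated by group-like elements \cite{JL}. P.~Caldero identified it with the quantized coordinate ring \cite{Ca}. The known results on the center of a quantum symmetric pair coideal subalgebra $B$ at generic $q$ rest on this decomposition. A basis of $Z(B)$ was found in \cite{KL} and was rebuilt from the universal $K$-matrix in \cite{K20}. For infinite dimensional Kac-Moody algebras the center is trivial \cite[Theorem 8.3]{K14}.

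In \cite{KY} quantum symmetric pairs were extended to Drinfeld doubles $U$ of Nichols algebras of diagonal type. This class contains quantum supergroups, graded versions of small quantum groups, and many algebras with no classical counterpart. For the super case see also \cite{SW}, \cite{CRZ}. The center of $U$ itself has been studied in \cite{BY}, \cite{LWY}, \cite{Ho}. However, finite dimensional modules are no longer completely reducible and the Joseph-Letzter decomposition fails. To our knowledge the following two questions have remained open, even for $\mathfrak{sl}(m|n)$.
\begin{itemize}
\item[1)] What is the locally finite part $F(U)$?
\item[2)] What is the center of a quantum symmetric pair coideal subalgebra $B\subseteq U$?
\end{itemize}

Question 1) is answered by Theorem \ref{JLthm}. The space $F(U)$ consists of the matrix coefficients of the finite dimensional modules of an idempotented algebra $\Ud$. The Joseph-Letzter sum is the part which comes from semisimple modules. For a connected diagram of rank at least two there is a dichotomy (Theorem \ref{dich}). If the root system is finite, then $F(U)$ and the group-like elements generate $U$. Otherwise $F(U)$ is spanned by central group-like elements.

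Question 2) is answered by Theorem \ref{main} for the pairs of \cite{KY} with nonzero parameters and an Iwasawa decomposition. We define an automorphism $\theta$ of $\Ud$, independent of the parameters, and construct a linear isomorphism
\[ Z(B)\cong\{\varphi\in F(U)\mid \varphi(ab)=\varphi(\theta(b)a)\mbox{ for all }a,b\in\Ud\}. \]
Neither complete reducibility nor a $K$-matrix is used. Theorem \ref{basis} turns this into a basis of $Z(B)$ for a class of pairs which contains the quasi-split pairs of \cite{KL} and the quasi-split supersymmetric pairs of type $AIII$. For pairs which are not quasi-split we prove that $Z(B)\subseteq F(U)$. This determines the center when the diagram is connected and the root system is infinite. We do not determine it for the remaining pairs which are not quasi-split, and we do not describe the product of $Z(B)$ in terms of traces.

The proofs use a version of the Rosso form which makes $U$ a bimodule over $\Ud$. Half of this structure comes from the coproduct, and the adjoint action supplies the other half. For $U_q(\mathfrak g)$ this mechanism appears in the proofs of the Joseph-Letzter theorem in \cite[7.1]{Jo} and \cite{VY}. Central elements of coideal subalgebras were read as matrix coefficients in \cite{K08}, where they give solutions of the reflection equation. We apply this technique to the top degree part of a central element, and we use the projection onto the negative part of $U$ from \cite{KY}.

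Section \ref{GQG} fixes notation and recalls the Weyl groupoid. Section \ref{LF} treats the locally finite part. The center of $B$ is determined in Section \ref{center}, and its basis is obtained in Section \ref{bas}.

\section{Generalized quantum groups}\label{GQG}
\subsection{Notations}
Let $k$ be a field and $I$ a finite set. Let $Q$ be the free abelian group with basis $\{\al_i\mid i\in I\}$ and let $Q^+$ be its positive cone. Fix an abelian group $\Gamma$, elements $K_i,L_i\in\Gamma$, and characters $\chi_i:\Gamma\to k^\times$ such that
\[ \chi_j(K_i)=\chi_i(L_j)=:q_{ij}. \]
{\it We assume throughout that the elements $z_i=K_iL_i$ are $\Z$-linearly independent.} For $\mu\in Q$ define $K_\mu,L_\mu,z_\mu,\chi_\mu$ multiplicatively, and let $z_Q$ be the group of all $z_\mu$. Put
\[ q(\mu,\nu)=\chi_\nu(K_\mu),\qquad \qt(\mu,\nu)=q(\mu,\nu)q(\nu,\mu),\qquad \Gamma_0=\textstyle\bigcap_i\ker\chi_i, \]
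and let $\rho:Q\to k^\times$ be the character with $\rho(\al_i)=q_{ii}$. The diagram of $q$ has vertex set $I$, and $i\ne j$ are joined if $\qt_{ij}:=q_{ij}q_{ji}\neq1$. We write $(m)_t=1+t+\dots+t^{m-1}$.

\subsection{The Hopf algebra $U$}
Consider the free algebras on generators $E_i$ of degree $\al_i$ and $F_i$ of degree $-\al_i$. For a word $x=E_{i_1}\cdots E_{i_m}$ let $x_p$ be the word with the $p$-th letter deleted. Let $\beta_{<p}$ and $\beta_{>p}$ be the sums of the $\al_{i_r}$ with $r<p$ and $r>p$. For $y=F_{i_1}\cdots F_{i_m}$ define $y_p,\gamma_{<p},\gamma_{>p}$ in the same way. With sums over all $p$ such that $i_p=i$, put
\begin{align*}
\partial_ix&=\textstyle\sum q(\beta_{<p},\al_i)\,x_p,& \partial'_ix&=\textstyle\sum q(\al_i,\beta_{>p})\,x_p,\\
d_iy&=\textstyle\sum q(\al_i,\gamma_{<p})^{-1}y_p,& d'_iy&=\textstyle\sum q(\gamma_{>p},\al_i)^{-1}y_p.
\end{align*}
Let $(y|E_{j_1}\cdots E_{j_n})$ be the constant term of $d_{j_1}\cdots d_{j_n}y$. The operators $d_i$ and $d'_j$ commute, and for $y$ of degree $-\gamma$ one obtains
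\begin{equation}\label{pair}
\begin{aligned}
(y|xE_i)&=(d_iy|x),& (F_iy|x)&=q(\gamma,\al_i)^{-1}(y|\partial_ix),\\
(y|E_ix)&=(d'_iy|x),& (yF_i|x)&=q(\al_i,\gamma)^{-1}(y|\partial'_ix).
\end{aligned}
\end{equation}
The Nichols algebras $U^+$ and $U^-$ are the quotients of the free algebras by the radicals of this pairing. Under $E_j\mapsto F_j$ the operator $\partial'_i$ becomes a multiple of $d_i$ in each degree. Hence this map gives an isomorphism $U^+\cong U^-$.

The algebra $U$ is generated by $U^+$, $U^-$, and $\Gamma$ with relations
\[ gE_i=\chi_i(g)E_ig,\quad gF_i=\chi_i(g)^{-1}F_ig,\quad E_iF_j-q_{ij}^{-1}F_jE_i=\delta_{ij}(1-z_i). \]
It is a $Q$-graded Hopf algebra with antipode $S$, in which $\Gamma$ is group-like and
\[ \Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot 1+L_i\ot F_i. \]
Multiplication $U^-\ot k\Gamma\ot U^+\to U$ is bijective, see \cite{H10}, \cite{ARS}. The generator called $F_i$ in these papers is a multiple of our $F_iL_i^{-1}$. Bosonized quantum supergroups arise for $q_{ij}=(-1)^{p_ip_j}v^{(\al_i,\al_j)}$, where $p_i$ is the parity of $\al_i$.

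From now on $x\in U^+$ has degree $\beta$, the element $y\in U^-$ has degree $-\gamma$, and $\mu=\beta-\gamma$. The defining relations give
\begin{align}
E_iy&=q(\al_i,\gamma)^{-1}yE_i+d_iy-q(\al_i,\gamma-\al_i)^{-1}(d'_iy)z_i,\label{Ey}\\
xF_i&=q(\beta,\al_i)^{-1}F_ix+q(\beta-\al_i,\al_i)^{-1}\partial_ix-\qt(\al_i,\beta-\al_i)^{-1}z_i\,\partial'_ix.\label{xF}
\end{align}
We write $(\ad h)u=h_{(1)}uS(h_{(2)})$ and $F(U)=\{u\in U\mid\dim(\ad U)u<\infty\}$.

\subsection{The algebra $\Ud$}
Let $U'$ be the subalgebra $U^-k[z_Q]U^+$. Following Lusztig's construction of the modified quantum group, adjoin orthogonal idempotents $1_g$, $g\in\Gamma$, with
\[ z_i1_g=1_gz_i=\chi_i(g)^{-1}1_g,\qquad E_i1_g=1_{gz_i^{-1}}E_i,\qquad F_i1_g=1_{gz_i}F_i. \]
This gives an algebra $\Ud=\bigoplus_gU^-1_gU^+$ with $U^-1_gU^+\cong U^-\ot U^+$, and $\Ud$ is a $U'$-bimodule. A module will always be a $\Ud$-module with $M=\bigoplus_g1_gM$. Its weights are the $g$ with $1_gM\neq0$. For each $g$ there is a unique simple module $L(g)$ generated by a vector of weight $g$ which is killed by all $E_i$. Its endomorphism ring is $k$. Every finite dimensional simple module is of this form.

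Let $U(q)$ denote the algebra $U$ in the case where $\Gamma$ is free on the $K_i$ and $L_i$. A {\it weight module} of $U(q)$ is a $Q$-graded module such that $K_i,L_i$ act by scalars in each degree. A module $M$ with weights in one coset $gz_Q$ can be regarded as a weight module of $U(q)$. To this end, place $1_{gz_\lambda^{-1}}M$ in degree $\lambda$ and let $K_\nu$ and $L_\nu$ act on it by $q(\nu,\lambda)\chi_\nu(g)^{-1}$ and $q(\lambda,\nu)$.

\subsection{The Weyl groupoid}\label{weyl}
Let $R=R^+\cup-R^+$ be the root system of $q$, where $R^+$ is the set of degrees of the PBW generators of $U^+$. It depends only on the function $\nu\mapsto q(\nu,\nu)$. The reflection at $i$ is defined if for each $j\ne i$ there is $m\geq0$ with $(m+1)_{q_{ii}}(1-q_{ii}^m\qt_{ij})=0$. Let $-a_{ij}$ be the least such $m$, and put $a_{ii}=2$. Then $s_i\al_j=\al_j-a_{ij}\al_i$ and $(r_iq)(\nu,\nu')=q(s_i\nu,s_i\nu')$. We use the following results.
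\begin{itemize}
\item[(W1)] The map $s_i$ sends $R^+\setminus\{\al_i\}$ bijectively to the corresponding set for $r_iq$ \cite{H06}. There is an algebra isomorphism $U(q)\to U(r_iq)$ which sends $K_\nu,L_\nu$ to $K_{s_i\nu},L_{s_i\nu}$ and elements of degree $\nu$ to elements of degree $s_i\nu$ \cite{H10}.
\item[(W2)] The set $R$ is finite if and only if all iterated reflections are defined and the images of the simple roots under them form a finite set \cite{H06}, \cite[Lemma 2.11]{CH}. In this case some sequence of reflections makes all positive roots negative \cite[Corollary 5]{HY}.
\end{itemize}
One has $r_i^2q=q$, and $\qt_{ij}=1$ implies $a_{ij}=0$. Hence reflections preserve connectedness of the diagram.

\section{The locally finite part}\label{LF}
\subsection{A bimodule structure on $U$}
Define a bilinear form on $U\times\Ud$ by
\[ \langle ygx,\,y'1_hx'\rangle=\delta_{g,h}\,\rho(\beta)\,(y|x')\,(y'|x). \]
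It identifies $U$ with the space of functionals on $\Ud$ which vanish on $U^-_{-\beta}1_gU^+_\gamma$ for all but finitely many $(\beta,g,\gamma)$. Every matrix coefficient of a finite dimensional module has this property, because the $z_i$ are independent. For $b$ in $\Ud$ or $U'$ define
\[ \langle b\la u,a\rangle=\langle u,ab\rangle,\qquad \langle u\ra b,a\rangle=\langle u,ba\rangle. \]
We say that $ygx$ has {\it row} $gz_\beta$, {\it column} $gz_\gamma$, and {\it total weight} $L_\gamma gK_\beta$. The operators $\ra1_r$ and $1_s\la$ project onto the terms with row $r$ and column $s$, respectively. Let $U[h]$ be the span of the terms of total weight $h$. A term of degree $\mu$ in $U[h]$ has row $hL_\mu$ and column $hK_\mu^{-1}$.

\begin{proposition}\label{formulas}
The space $U$ is a $\Ud$-bimodule. For $u=ygx$ one has
\begin{align*}
E_i\la u&=(d_iy)gx,\\
u\ra F_i&=q_{ii}\,q(\beta-\al_i,\al_i)^{-1}\,yg\,\partial_ix,\\
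u\ra E_i&=q_{ii}^{-1}yg\big(xE_i-q(\al_i,\beta)^{-1}\chi_i(g)^{-1}E_ix\big)+q(\al_i,\beta)^{-1}(d'_iy)gz_ix,\\
F_i\la u&=\big(F_iy-q(\gamma,\al_i)^{-1}\chi_i(g)^{-1}yF_i\big)gx\\
&\qquad+q_{ii}\,q(\gamma,\al_i)^{-1}q(\al_i,\beta-\al_i)^{-1}ygz_i\,\partial'_ix.
\end{align*}
Moreover, for any $u$ of degree $\mu$,
\begin{equation}\label{adj}
\begin{aligned}
(\ad E_i)u&=E_i\la u-q(\al_i,\mu+\al_i)\,u\ra E_i,\\
(\ad F_i)u&=F_i\la u-q(\mu-\al_i,\al_i)\,u\ra F_i.
\end{aligned}
\end{equation}
\end{proposition}
\pf The first two formulas follow from the first line of (\ref{pair}). Let $a=y'1_hx'$, where $y'$ has degree $-\beta'$ and $x'$ has degree $\gamma'$. By (\ref{Ey}) and (\ref{xF}),
\begin{align*}
E_ia&=q(\al_i,\beta')^{-1}y'1_{hz_i^{-1}}E_ix'\\
&\qquad+\big(d_iy'-q(\al_i,\beta'-\al_i)^{-1}\chi_i(h)^{-1}d'_iy'\big)1_hx',\\
aF_i&=q(\gamma',\al_i)^{-1}y'F_i1_{hz_i^{-1}}x'\\
&\qquad+y'1_h\big(q(\gamma'-\al_i,\al_i)^{-1}\partial_ix'-\qt(\al_i,\gamma'-\al_i)^{-1}\chi_i(h)^{-1}\partial'_ix'\big).
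\end{align*}
Pair with $u$ and apply (\ref{pair}). In each case the first summand contributes for $h=gz_i$ and the second for $h=g$. This gives the other two formulas. Finally, $(\ad E_i)u=E_iu-q(\al_i,\mu)uE_i$ and $(\ad F_i)u=F_iu-q(\mu,\al_i)uF_i$. Hence (\ref{Ey}) and (\ref{xF}) yield
\begin{align*}
(\ad E_i)u&=(d_iy)gx+q(\al_i,\gamma)^{-1}\chi_i(g)^{-1}ygE_ix-q(\al_i,\mu)ygxE_i\\
&\qquad-q(\al_i,\gamma-\al_i)^{-1}(d'_iy)gz_ix,\\
(\ad F_i)u&=F_iygx-q(\gamma,\al_i)^{-1}\chi_i(g)^{-1}yF_igx\\
&\qquad-q(\mu,\al_i)\big(q(\beta-\al_i,\al_i)^{-1}yg\,\partial_ix-\qt(\al_i,\beta-\al_i)^{-1}ygz_i\,\partial'_ix\big).
\end{align*}
Comparison with the four formulas gives (\ref{adj}). $\blacksquare$

\medskip
Let $\delta_h$, $\xi_i$, $\eta_i$ be the functionals on $U$ with $\delta_h(g)=\delta_{g,h}$ and $\xi_i(F_ig)=\eta_i(E_ig)=1$ for all $g\in\Gamma$, which vanish on all other summands $U^-_{-\gamma}gU^+_\beta$. The formulas for the coproduct show that $(\delta_h\ot\id)\Delta$ is the projection onto $U[h]$ and that $(\id\ot\delta_g)\Delta$ is the projection onto $U^-gU^+$. They also give
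\begin{equation}\label{cop}
(\xi_i\ot\id)\Delta u=E_i\la u,\qquad(\eta_i\ot\id)\Delta u=q_{ii}^{-2}\chi_i(h)\,u\ra F_i\qquad\mbox{for }u\in U[h].
\end{equation}

\begin{lemma}\label{coid}
Every $\Ud$-sub-bimodule of $U$ is $(\ad U)$-stable. Every graded $(\ad U)$-stable left coideal of $U$ is a sub-bimodule.
\end{lemma}
\pf A sub-bimodule is graded by rows and columns, and hence by $Q$. So the first claim follows from (\ref{adj}). A graded left coideal is graded by total weight, and hence by rows and columns. By (\ref{cop}) it is stable under $E_i\la$ and $\ra F_i$. If it is $(\ad U)$-stable, then (\ref{adj}) gives stability under $\ra E_i$ and $F_i\la$. $\blacksquare$

\subsection{Matrix coefficients}
\begin{theorem}\label{JLthm}
i) The space $F(U)$ is the space of matrix coefficients of finite dimensional modules.

ii) An element $g\in\Gamma$ lies in $F(U)$ if and only if $\dim L(g)<\infty$. In this case $(\ad U)g$ is the space of matrix coefficients of $L(g)$.

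iii) The sum of the spaces $(\ad U)g$ with $\dim L(g)<\infty$ is direct. It equals $F(U)$ if and only if all finite dimensional modules are completely reducible.
\end{theorem}
\pf The matrix coefficients of a finite dimensional module form a finite dimensional sub-bimodule. By Lemma \ref{coid} they lie in $F(U)$.

The space $F(U)$ is graded because the adjoint action is graded. Let $u\in F(U)$ be homogeneous and let $X$ be the left coideal generated by $(\ad U)u$. Then $X$ is finite dimensional and graded. It is $(\ad U)$-stable because
\[ v_{(1)}\ot(\ad h)v_{(2)}=(S(h_{(1)})\ot1)\,\Delta\big((\ad h_{(2)})v\big)\,(h_{(3)}\ot1) \]
for all $h,v\in U$. By Lemma \ref{coid} it is a module under $\la$. As $\langle u,a\rangle=\sum_g\langle a\la u,1_g\rangle$, the element $u$ is a matrix coefficient of $X$. This proves i).

The space $(\ad U)g$ is a graded $(\ad U)$-stable left coideal. By Lemma \ref{coid} it is the sub-bimodule generated by $g$. Moreover $\langle g,a\rangle=v^*(av)$, where $v$ is the highest weight vector of $L(g)$ and $v^*$ is the dual weight vector. These vectors generate $L(g)$ and its graded dual, which proves ii). Finally, a finite dimensional module is completely reducible if and only if its matrix coefficients are sums of matrix coefficients of simple modules. This gives iii). $\blacksquare$

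\medskip\noindent{\bf Remark:} Let $I=\{1\}$ and $q_{11}=-1$, as for $\mathfrak{gl}(1|1)$. Then $F(U)=U$. If $\chi_1(g)=1$, then $gE_1$ generates a non-split module of dimension two under $\la$. So $gE_1$ lies outside the sum in iii).

\begin{lemma}\label{crit}
Let $u\in U$. If $y\la u=0$ for all words $y$ in the $F_i$ of sufficiently large length, then $u\in F(U)$.
\end{lemma}
\pf The space $U^-\la u$ is finite dimensional. By Proposition \ref{formulas} the algebra $U^+$ and the idempotents act locally finitely under $\la$. As $U'=U^+k[z_Q]U^-$, the module $\Ud\la u$ is finite dimensional, and $u$ is one of its matrix coefficients. $\blacksquare$

\subsection{Finite and infinite root systems}
\begin{theorem}\label{dich}
Assume that the diagram is connected and $|I|\geq2$.

i) If $R$ is infinite, then $F(U)=k\Gamma_0$.

ii) If $R$ is finite, then $F(U)$ and $\Gamma$ generate the algebra $U$.
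\end{theorem}
\pf i) Suppose that some finite dimensional module has a weight outside $\Gamma_0$. Then there is a finite dimensional weight module $M$ of $U(q)$ on which some $z_i$ is not the identity. If $E_j$ acts as zero, then $z_j$ acts as the identity. In that case $E_i$ acts as zero whenever $\qt_{ij}\ne1$. By connectedness, therefore, no $E_j$ acts as zero. For $i\neq j$ one has $(\ad F_i)E_j=0$, and (\ref{xF}) gives
\[ (\ad F_i)(\ad E_i)^mE_j=-q_{ii}(m)_{q_{ii}}(1-q_{ii}^{m-1}\qt_{ij})(\ad E_i)^{m-1}E_j. \]
The annihilator of $M$ is an ideal. It contains $(\ad E_i)^mE_j$ for large $m$, but it does not contain $E_j$. Hence one of the scalars above vanishes, and the reflection at $i$ is defined.

By (W1) the module $M$ becomes a weight module of $U(r_iq)$ with the same properties, so the argument can be repeated. Every image of a simple root under iterated reflections is thus a difference of two degrees of $M$. By (W2) the set $R$ is finite.

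So for infinite $R$ all weights of finite dimensional modules lie in $\Gamma_0$. As $z_i\notin\Gamma_0$, all $E_i$ and $F_i$ act as zero on them. Now Theorem \ref{JLthm} applies.

ii) We follow a highest weight vector through reflections, as in \cite{AYY}. Let $\lambda_0(q)$ be the sum of the positive roots $\al$ for which $q(\al,\al)$ is not a root of unity. Fix $\nu\in Q$ and put $\lambda=n\lambda_0(q)+\nu$. We claim that $L(z_\lambda^{-1})$ is finite dimensional for large $n$. Regard it as a weight module of $U(q)$, using the coset representative $g=1$. Its highest weight vector $v$ has degree $\lambda$. If $F_i^mv\ne0=F_i^{m+1}v$, then for degree reasons $F_i^mv$ is a highest weight vector for $U(r_iq)$, of degree $\lambda'=s_i(\lambda-m\al_i)$.

Suppose first that $q_{ii}$ is a root of unity. Then $F_i$ is nilpotent, because $q_{ii}=1$ in characteristic zero would force the vertex $i$ to be isolated. So $m$ is bounded, and $s_i\lambda_0(q)=\lambda_0(r_iq)$ by (W1).

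Now suppose that $q_{ii}$ is not a root of unity. Write $s_i\kappa=\kappa-\al_i^\vee(\kappa)\al_i$. Then $\qt(\al_i,\kappa)=q_{ii}^{\al_i^\vee(\kappa)}$ and $q(s_i\kappa,s_i\kappa)=q(\kappa,\kappa)$ for all $\kappa\in Q$. Hence $r_iq$ has the same roots as $q$, and (W1) gives $\lambda_0(r_iq)=\lambda_0(q)$ and $\al_i^\vee(\lambda_0(q))=2$. So $\al_i^\vee(\lambda)\geq0$ for large $n$. By (\ref{Ey}) and simplicity, $m=\al_i^\vee(\lambda)$ and $\lambda'=\lambda$.

In both cases $\lambda'-n\lambda_0(r_iq)$ is bounded independently of $n$. For large $n$ we can therefore follow the sequence of reflections in (W2). It ends in a lowest weight vector which generates the module. This proves the claim.

Given $i$, connectedness allows us to choose $n$ and $\nu$ such that in addition $g=z_\lambda^{-1}$ satisfies $\chi_i(g)\ne1$. Then $F(U)$ contains $(\ad E_i)g$ and $(\ad F_i)g$, which are nonzero multiples of $E_ig$ and $F_ig$. $\blacksquare$

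\section{The center of quantum symmetric pairs}\label{center}
\subsection{Central elements are locally finite}
The next result extends \cite[Theorem 1.6]{KL}, which is due to Letzter. Its hypothesis holds for the usual generators of a quantum symmetric pair, whether or not the pair is quasi-split.

\begin{proposition}\label{Bfin}
Let $B\subseteq U$ be a subalgebra which for each $i\in I$ contains an element $B_i\in F_ig_i+k\Gamma U^+$ with $g_i\in\Gamma$. If $u\in U$ and $\dim(\ad B)u<\infty$, then $u\in F(U)$.
\end{proposition}
\pf Choose a homomorphism $\Gamma\to\Q$ which sends every $z_i$ to $1$. Grade $U$ by the value of this homomorphism on the column, and call the value the height. The operator $F_i\la$ raises the height by one and $E_i\la$ lowers it by one. The operators $\ra E_i$, $\ra F_i$, and $\ad g$ preserve it.

Let $u'=\sum_\mu u'_\mu$ be the component of $u$ of maximal height $m$. By (\ref{adj}) the component of height $m+n$ of $(\ad B_{i_1}\cdots B_{i_n})u$ is a linear combination, with nonzero coefficients, of the elements $F_{i_1}\cdots F_{i_n}\la u'_\mu$. These have distinct degrees. As heights in $(\ad B)u$ are bounded, they vanish for large $n$. Hence $u'\in F(U)$ by Lemma \ref{crit}. Apply the same argument to $u-u'$, which has fewer components. $\blacksquare$

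\begin{corollary}
Assume in addition that $B$ is a right coideal. Then the centralizer of $B$ in $U$ lies in $F(U)$. If the diagram is connected and $R$ is infinite, then $Z(B)=B\cap k\Gamma_0$.
\end{corollary}
\pf If $u$ commutes with $B$, then $(\ad b)u=ub_{(1)}S(b_{(2)})=\varepsilon(b)u$ for $b\in B$. Apply Proposition \ref{Bfin} and Theorem \ref{dich}. $\blacksquare$

\subsection{Quasi-split pairs}\label{qs}
For the rest of the paper assume that $K_i=L_i$. Thus $q$ is symmetric and $z_i=K_i^2$. Let $\tau$ denote an involution of $I$ together with an involutive automorphism of $\Gamma$ such that $\tau(K_i)=K_{\tau i}$ and $\chi_i\circ\tau=\chi_{\tau i}$. Then $q_{\tau i,\tau j}=q_{ij}$. Put
\[ H=\{h\in\Gamma\mid\tau(h)=h^{-1}\}. \]
We assume that $\chi_i(H)=1$ whenever $\tau i=i$. This is automatic if $\tau$ permutes a basis of $\Gamma$, as for the root lattice and the weight lattice. On $H$ one has $\chi_{\tau i}=\chi_i^{-1}$, and hence $\chi_\mu(H)=1$ whenever $\tau\mu=\mu$. Note also that $HK_\nu=HK_{\nu'}$ if and only if $\nu+\tau\nu=\nu'+\tau\nu'$.

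For parameters $c_i\in k^\times$ let $B$ be the subalgebra generated by $H$ and the elements
\[ B_i=(F_i+c_iE_{\tau i})K_i^{-1}. \]
It is a right coideal, because
\[ \Delta B_i=B_i\ot K_i^{-1}+1\ot F_iK_i^{-1}+c_iK_{\tau i}K_i^{-1}\ot E_{\tau i}K_i^{-1}. \]
Choose a set of words $w$ in $I$ such that the monomials $F_w$ form a basis of $U^-$. As in \cite{KY} we assume that $B$ has the expected size:
\begin{equation}\label{iwa}
\mbox{the elements $B_wh$ with $h\in H$ form a basis of $B$.}
\end{equation}
This is the case in which $B$ has an Iwasawa decomposition. The parameters for which it occurs are determined in \cite{KY}.

\subsection{Twisted traces}
Define an automorphism $\theta$ of $U'$ and of $\Ud$ by
\[ \theta(E_i)=F_{\tau i},\quad\theta(F_i)=q_{ii}z_{\tau i}^{-1}E_{\tau i},\quad\theta(z_i)=z_{\tau i}^{-1},\quad\theta(1_g)=1_{\tau(g)^{-1}}. \]
The relations of $U^\pm$ are preserved because $U^+\cong U^-$ and $q$ is symmetric and $\tau$-invariant. The mixed relation is preserved because
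\[ \theta(E_iF_j-q_{ij}^{-1}F_jE_i)=q_{jj}^{-1}(F_{\tau i}E_{\tau j}-q_{ij}E_{\tau j}F_{\tau i})z_{\tau j}^{-1}=\delta_{ij}(1-z_{\tau i}^{-1}). \]
A {\it twisted trace} is a functional $\varphi$ on $\Ud$ such that $\varphi(ab)=\varphi(\theta(b)a)$ for all $a,b\in\Ud$. It suffices to check this for $b=1_s,E_i,F_i$. Taking a local unit for $a$ one obtains $\varphi\circ\theta=\varphi$. Let $\cT_\theta$ be the space of twisted traces which are matrix coefficients of finite dimensional modules.

\begin{lemma}\label{autofin}
Every twisted trace $\varphi$ which belongs to $U$ lies in $\cT_\theta$.
\end{lemma}
\pf For a long word $y$ in the $F_i$ one has $\theta(y)\la\varphi=0$ by Proposition \ref{formulas}. Hence $\varphi(ay)=\varphi(\theta(a)\theta(y))=0$. Apply Lemma \ref{crit} and Theorem \ref{JLthm}. $\blacksquare$

\subsection{Symbols}
Let $\sigma$ be the projection of $U$ onto $U[H]=\bigoplus_{h\in H}U[h]$ along the other total weights. For $t\in U$ write $t_h$ for its component in $U[h]$ and $t_\mu$ for its component of degree $\mu$. The defining relations give $U[h]U[h']\subseteq\sum_{\nu\in Q^+}U[hh'z_\nu^{-1}]$. As $B_i\in U[H]$, one obtains
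\begin{equation}\label{filt}
B\subseteq\textstyle\sum_{\nu\in Q^+}U[Hz_\nu^{-1}].
\end{equation}

\begin{lemma}\label{symb}
The map $\sigma$ is injective on $B$. Its image $\sigma(B)$ consists of all $t\in U[H]$ such that
\begin{equation}\label{T}
c_iq_{ii}^2\,E_i\la t=\sum_{h\in H}\chi_i(h)^{-1}\,t_h\ra F_{\tau i}\qquad\mbox{for all }i\in I.
\end{equation}
\end{lemma}
\pf Let $p(u)$ be the sum of the terms of $\sigma(u)$ with $\beta=0$. Thus $p$ maps $U$ onto $P=\bigoplus_\gamma U^-_{-\gamma}K_\gamma^{-1}kH$. Up to terms with shorter $y$, the element $p(B_wh)$ is a nonzero multiple of $F_wK_\gamma^{-1}h$, where $-\gamma$ is the degree of $F_w$. By (\ref{iwa}) the map $p:B\to P$ is bijective. In particular $\sigma$ is injective on $B$.

Put $f_i=\eta_{\tau i}-c_i\xi_i$. We claim that $f_i\circ\sigma$ vanishes on $B$. As $B$ is a right coideal, it is the sum of the spaces $B\cap U^-gU^+$. On such a space $f_i\circ\sigma$ vanishes unless $g\in HK_i^{-1}$. For these $g$ the image of the space under $p$ is contained in the span of $F_ig$ and $F_{\tau i}g$. By injectivity of $p$ the space is spanned by the elements
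\[ B_jK_jg=F_jg+c_jE_{\tau j}g,\qquad j\in\{i,\tau i\}. \]
They are fixed by $\sigma$ and killed by $f_i$, which proves the claim.

The first tensor factor of $\Delta(ygx)$ has the same total weight as $ygx$. Hence $\Delta\circ\sigma=(\sigma\ot\id)\Delta$. For $u\in B$ the claim now gives $(f_i\ot\id)\Delta\sigma(u)=0$. By (\ref{cop}) this is (\ref{T}) for $t=\sigma(u)$.

As $p(B)=P$, it remains to show that a solution $t\in U[H]$ of (\ref{T}) with $p(t)=0$ vanishes. Consider the terms of $t$ in which $x$ has minimal length. This length is positive. The operator $E_i\la$ preserves the length of $x$, and $\ra F_j$ lowers it by one. By (\ref{T}) the sum of these terms in each $U[h]$ is killed by all $\ra F_j$. By (\ref{pair}) the $\partial_j$ have no common kernel in positive degree, so this sum is zero. $\blacksquare$

\begin{lemma}\label{cent}
Let $u\in B$ and $t=\sigma(u)$. Then $u$ is central in $B$ if and only if $t$ commutes with $H$ and
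\begin{equation}\label{C}
\sum_\mu q(\al_i,\mu)^{-1}F_i\la t_\mu=c_iq_{ii}\,t\ra E_{\tau i}\qquad\mbox{for all }i\in I.
\end{equation}
\end{lemma}
\pf The map $\sigma$ commutes with conjugation by $H$ and is injective on $B$. So $u$ commutes with $H$ if and only if $t$ does. Assume this. Then $u$ commutes with $K_iK_{\tau i}^{-1}$. Hence $q(\al_i,\mu)=q(\al_{\tau i},\mu)$ for all degrees $\mu$ of $u$, and
\[ (\ad B_i)u=(B_iu-uB_i)K_i. \]
The component of the right hand side in $U[HK_i]$ is $\sigma(B_iu-uB_i)K_i$. By Lemma \ref{symb} it vanishes if and only if $u$ commutes with $B_i$.

On the left hand side use (\ref{adj}). The operators $F_j\la$ and $\ra E_j$ multiply the total weight by $K_j$, while $E_j\la$ and $\ra F_j$ multiply it by $K_j^{-1}$. In view of (\ref{filt}) the component in $U[HK_i]$ is therefore
\[ \sum_\mu q(\al_i,\mu)^{-1}\big(F_i\la t_\mu-c_i\,q(\al_{\tau i},\mu+\al_{\tau i})\,t_\mu\ra E_{\tau i}\big). \]
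It vanishes if and only if (\ref{C}) holds. $\blacksquare$

\begin{lemma}\label{rows}
Let $t\in U[H]$ satisfy (\ref{T}) and (\ref{C}). Then $\tau\mu=\mu$ for all degrees $\mu$ of $t$.
\end{lemma}
\pf Both relations are homogeneous for the grading by $\kappa=\mu-\tau\mu$. So we may assume that $t\neq0$ has a fixed $\kappa$. A term of $t$ has row $r=hK_\mu$ and column $s=hK_\mu^{-1}$ with $h\in H$, so that $r\tau(s)=K_\kappa$. Let $X$ and $Y$ be the finite sets of rows and of columns of $t$. Then $X=K_\kappa\tau(Y)^{-1}$.

For $r\in X$ there is a word $w$ in the $E_i$ and $F_i$ with $\langle t,1_rw\rangle\ne0$. Relations (\ref{T}) and (\ref{C}) move the last letter of $w$ to the left of $1_r$. In doing so they interchange $E_i$ and $F_{\tau i}$ and multiply by a nonzero scalar. After all letters have been moved one obtains $\langle t,w'1_r\rangle\neq0$ for some word $w'$. Hence $X\subseteq Y$, and therefore $X=Y$. Applying $Y=K_\kappa\tau(Y)^{-1}$ twice gives $Y=K_\kappa^2Y$. As $Y$ is finite and the $z_i$ are independent, $\kappa=0$. $\blacksquare$

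\subsection{The isomorphism}
Let $\Gamma'=\{s\in\Gamma\mid s\tau(s)\in z_Q\}$. For $s\in\Gamma'$ define $\mu(s)\in Q$ and $h(s)\in H$ by
\[ z_{\mu(s)}=(s\tau(s))^{-1},\qquad h(s)=sK_{\mu(s)}. \]
Then $\tau\mu(s)=\mu(s)$, and
\begin{equation}\label{shift}
\mu(sz_i)=\mu(s)-\al_i-\al_{\tau i},\qquad h(sz_i)=h(s)K_iK_{\tau i}^{-1}.
\end{equation}
Choose a function $f:\Gamma'\to k^\times$ such that
\begin{equation}\label{f}
f(sz_i)=c_iq_{ii}^2\,\chi_i(h(s))\,f(s).
\end{equation}
Such a function exists because $z_Q$ is free on the $z_i$ and $\chi_j(K_iK_{\tau i}^{-1})$ is symmetric in $i$ and $j$.

\begin{theorem}\label{main}
For $B$ as in Section \ref{qs} the map
\[ Z(B)\to\cT_\theta,\qquad u\mapsto\sum_{s\in\Gamma'}f(s)\,1_s\la\sigma(u) \]
is an isomorphism of vector spaces.
\end{theorem}
\pf By Lemmas \ref{symb}, \ref{cent}, and \ref{rows}, the map $\sigma$ identifies $Z(B)$ with the space of those $t\in U[H]$ which satisfy (\ref{T}) and (\ref{C}) and have only $\tau$-invariant degrees. Here we use that elements of $\tau$-invariant degree commute with $H$.

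A term has total weight in $H$ and $\tau$-invariant degree if and only if its row $r$ and column $s$ satisfy $r=\tau(s)^{-1}$. In this case $s\in\Gamma'$, the degree is $\mu(s)$, and the total weight is $h(s)$. So the two conditions together say that
\begin{equation}\label{idem}
\langle t,a1_s\rangle=\langle t,\theta(1_s)a\rangle\qquad\mbox{for all }a\in\Ud,\ s\in\Gamma.
\end{equation}
Assume (\ref{idem}) and put $\varphi=\sum_sf(s)\,1_s\la t$. The assignment $t\mapsto\varphi$ is a bijection of the space of solutions of (\ref{idem}) in $U$ onto itself.

Let $s\in\Gamma'$ and $a\in\Ud1_s$. Then $aE_i\in\Ud1_{sz_i}$ and $aF_i\in\Ud1_{sz_i^{-1}}$. By (\ref{shift}), relations (\ref{T}) and (\ref{C}) read
\begin{align*}
c_iq_{ii}^2\,\chi_i(h(s))\,\langle t,aE_i\rangle&=\langle t,F_{\tau i}a\rangle,\\
\langle t,aF_i\rangle&=c_iq_{ii}^2\,q_{i,\tau i}\,q(\al_i,\mu(s))\,\langle t,E_{\tau i}a\rangle.
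\end{align*}
By (\ref{f}) the first relation is equivalent to $\varphi(aE_i)=\varphi(\theta(E_i)a)$. Moreover, (\ref{shift}) and (\ref{f}) give
\[ f(sz_i^{-1})=c_i^{-1}q_{ii}^{-1}q_{i,\tau i}^{-1}\,\chi_i(h(s))^{-1}f(s). \]
As $\chi_i(h(s))=\chi_i(s)q(\al_i,\mu(s))$, the second relation is equivalent to
\[ \varphi(aF_i)=q_{ii}\,\chi_i(s)^{-1}\varphi(E_{\tau i}a). \]
One has $1_{\tau(s)^{-1}}z_{\tau i}^{-1}=\chi_i(s)^{-1}1_{\tau(s)^{-1}}$. So by (\ref{idem}) the right hand side is $\varphi(\theta(F_i)a)$.

Thus $t\in\sigma(Z(B))$ if and only if $\varphi$ is a twisted trace. By Lemma \ref{autofin} the twisted traces in $U$ are exactly the elements of $\cT_\theta$. $\blacksquare$

\section{A basis of the center}\label{bas}
\subsection{Twisted characters}
Let $\Gamma_\theta^+$ be the set of all $g\in\Gamma$ such that $L(g)$ is finite dimensional with lowest weight $\tau(g)^{-1}$. These are the highest weights of the finite dimensional simple modules which are isomorphic to their twist by $\theta$. For $g\in\Gamma_\theta^+$ there is a nonzero endomorphism $J_g$ of the vector space $L(g)$, unique up to a scalar, such that $bJ_g=J_g\theta(b)$ for all $b\in\Ud$. The twisted characters
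\[ \varphi_g(a)=\mathrm{tr}_{L(g)}(aJ_g),\qquad g\in\Gamma_\theta^+, \]
are linearly independent elements of $\cT_\theta$. We show that they span $\cT_\theta$ under the following assumption.
\begin{itemize}
\item[(G)] The field $k$ is algebraically closed of characteristic zero, the set $R$ is finite, and $q(\al,\al)$ is not a root of unity for any $\al\in R$ with $\tau\al=\al$.
\end{itemize}
Nothing is assumed about the other roots. In particular they may be odd isotropic.

\subsection{The top level of a module}
Assume (G). Choose a homomorphism $\ell_0:\Gamma\to\Q$ with $\ell_0(z_{\al-\tau\al})\ne0$ for all roots $\al\neq\tau\al$. Put $\ell(s)=\ell_0(s\tau(s)^{-1})$, so that $\ell(\tau(s)^{-1})=\ell(s)$. For $\nu\in Q$ write $\ell(\nu)=\ell(z_\nu^{-1})$. An element of degree $\nu$ raises the value of $\ell$ on weights by $\ell(\nu)$.

\begin{lemma}\label{top}
Let $A\neq0$ be a finite dimensional quotient algebra of $\Ud$. Among the idempotents $1_s$ which are nonzero in $A$, take those with $\ell(s)$ maximal, and let $e$ be their sum. Then $eAe$ is semisimple.
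\end{lemma}
\pf The $eAe$-module $eA$ is faithful. So it suffices to show that $eM$ is a semisimple $eAe$-module for each finite dimensional $A$-module $M$ with weights in one coset of $z_Q$. Regard $M$ as a weight module of $U(q)$. The submodules of $eM$ are the graded subspaces which are stable under all elements of $U(q)$ with degree in $\ker\ell$.

By (W1), reflection at a simple root with $\ell<0$ lowers the number of positive roots with $\ell<0$. After finitely many reflections we may therefore assume that $\ell(\al_j)\ge0$ for all $j$. Let $J$ be the set of $j$ with $\ell(\al_j)=0$. The $E_j$ with $j\notin J$ kill $eM$. By the triangular decomposition, the elements with degree in $\ker\ell$ thus act on $eM$ through the subalgebra $U_J$ generated by the group and by $E_j,F_j$ for $j\in J$.

The simple roots in $J$ correspond to $\tau$-invariant roots of the original system. By (G) no $q_{jj}$ with $j\in J$ is a root of unity, and $U_J$ is of finite Cartan type. For such an algebra every finite dimensional module on which the group acts semisimply is completely reducible \cite{ARS}. Finally, a graded submodule which has a complement also has a graded complement. $\blacksquare$

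\begin{theorem}\label{basis}
Under assumption (G) the $\varphi_g$ with $g\in\Gamma_\theta^+$ form a basis of $\cT_\theta$. Hence their preimages under the isomorphism of Theorem \ref{main} form a basis of $Z(B)$.
\end{theorem}
\pf Let $0\ne\varphi\in\cT_\theta$, and let $A$ be the quotient of $\Ud$ by the largest ideal contained in $\ker\varphi$. Then $A$ is finite dimensional and $\theta$ acts on it. The form $\varphi(ab)$ on $A$ is nondegenerate, so $A$ is a Frobenius algebra. We show by induction on $\dim A$ that $A$ is semisimple.

The idempotent $e$ of Lemma \ref{top} satisfies $\theta(e)=e$. Let $N$ be the radical of $A$. Then $eNe=0$ by Lemma \ref{top}. For $a\in A$ and $n\in N$ one obtains
\[ \varphi(ane)=\varphi(eane)=0, \]
and hence $Ne=0$. The simple summands of $Ae$ are therefore projective. As $A$ is a Frobenius algebra they are also injective. So $AeA$ is a semisimple direct factor of $A$, and it is stable under $\theta$. The induction hypothesis applies to the restriction of $\varphi$ to the complementary factor.

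Thus $A$ is a product of algebras $\mathrm{End}\,L(g)$. If $e'$ is the unit of one of them, then $\varphi(ae')=\varphi(\theta(e')ae')$ for all $a$. Nondegeneracy gives $\theta(e')=e'$, so $g\in\Gamma_\theta^+$. On this factor $\varphi(a)=\mathrm{tr}(aJ)$ for some $J$, and the twisted trace property says that $bJ=J\theta(b)$. Hence $\varphi$ restricts to a multiple of $\varphi_g$. $\blacksquare$

\subsection{Examples}
For $U_q(\mathfrak g)$ at generic $q$, with $\Gamma$ the weight lattice, the set $\Gamma_\theta^+$ corresponds to the dominant weights $\lambda$ with $w_0\lambda=-\tau\lambda$. This is the index set of \cite{KL} for quasi-split pairs.

Now consider $\mathfrak{sl}(m|n)$ with a palindromic parity sequence of length $N=m+n$. Let $\tau$ be the flip of the diagram, and put $q_{ij}=(-1)^{p_ip_j}v^{(\al_i,\al_j)}$ with $v\in\mathbb C^\times$ not a root of unity. The $\tau$-invariant roots are the roots $\varepsilon_a-\varepsilon_{N+1-a}$. They are even, and $q(\al,\al)=v^{\pm2}$ for each of them. So (G) holds. For all parameters satisfying (\ref{iwa}), the center of this quantum supersymmetric pair has a basis indexed by the finite dimensional simple modules $L(g)$ with lowest weight $\tau(g)^{-1}$. Typical and atypical modules enter on the same footing.

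\end{document}
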